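\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{{\bf Nearly elastic reflection and an upper critical velocity\\ for kinks in the $B\varphi^{4}$ model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $B\varphi^4$ model has the $\varphi^4$ potential between its two vacua and $B$ times that potential elsewhere. Its kink-antikink collisions have so far been studied numerically. Here they are treated rigorously for large $B$, directly from the field equation. We prove that whenever the incoming Lorentz factor $\gamma$ lies between a large constant and a small multiple of $\sqrt B$, the pair bounces exactly once and escapes forever. The collision is nearly elastic: at all late times, the rest mass and the Lorentz factor of each outgoing object agree with the incoming ones to any prescribed relative accuracy. In particular, the critical velocity stays bounded away from the speed of light as $B\to\infty$. The scale $\sqrt B$ is sharp. For every $B\geq6$, no collision with $\gamma$ above a fixed multiple of $\sqrt B$ is a one-bounce collision. Hence, for large $B$ the one-bounce regime ends at an upper critical velocity $v_{up}$, and $1-v_{up}$ is of the exact order $1/B$.

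\medskip
\noindent\textbf{Keywords} : Soliton, Kink Scattering, Critical Velocity, Elastic Collision, Topological Defect.
\end{abstract}

\section{Introduction}\label{sec1}

Topological solitons are localized, particle-like solutions of nonlinear field equations, with uses ranging from condensed matter to cosmology \cite{MS}. A basic question about them is what remains after two of them collide. For integrable equations, exact solutions give the answer. For non-integrable ones, the answer is seldom known beyond the time span of a simulation.

The standard example is the kink-antikink collision of the $\varphi^4$ model. Simulations show a single bounce followed by escape above a critical velocity $v_{cr}\approx0.26$. Below it they show capture, interrupted by resonance windows \cite{CSW,AOM}. To find out which parts of the potential govern this behavior, piecewise potentials have been considered, such as the periodic $\varphi^4$ model \cite{MD} and the models of \cite{RKB}.

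The $B\varphi^4$ model of Mohammadi and Momeni \cite{MM} isolates the part of the potential that a single kink never explores. For $0.2\leq B\leq10$, they found numerically that $v_{cr}$ falls from nearly $1$ to a minimum at $B\approx3.3$ and then grows again. They asked what becomes of this curve at larger $B$. They also observed almost soliton-like collisions, for which higher speeds require larger $B$.

The closest analytical work concerns very fast collisions. Fast kinks at first pass through each other freely \cite{GHLY}, and for periodic potentials the corrections have been computed perturbatively \cite{ALY}. For a general potential, Jinno, Konstandin and Takimoto \cite{JKT} proposed that the field left behind obeys an ordinary differential equation in the proper time, which they called the trapping equation (see also \cite{LL}). They tested it numerically on a one-sided version of the $B\varphi^4$ potential and obtained a threshold $B\approx0.186$ for bouncing back. On the rigorous side, kink-antikink pairs of vanishing asymptotic speed were classified in \cite{JKL}, and Moutinho \cite{Mou} proved that slow collisions of two repelling $\varphi^6$ kinks are nearly elastic. In both settings the kinks remain far apart. None of these works proves escape after a collision in which the kinks overlap completely.

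In this paper, such a proof is given for the $B\varphi^4$ model with large $B$. The outer parts of the potential then act as two stiff walls. The collision lasts a time of order $1/\gamma$, while a wall responds in a time of order $1/\sqrt B$. For $1\ll\gamma\ll\sqrt B$, the lower wall reverses the velocity of the field almost instantly, much as a plane obstacle reflects a linear string in the work of Bamberger and Schatzman \cite{BS}. We show that the pair then escapes forever, with almost its original mass and Lorentz factor. The main difficulty is to control the radiation, which can strike the upper wall, for an infinite time and uniformly in $B$ and $\gamma$. For $\gamma\gg\sqrt B$, we justify the trapping equation on the time scale $1/\sqrt B$ and show that it forces further bounces. Thus the usual picture, in which every sufficiently fast collision has one bounce, fails for all $B\geq6$.

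Section \ref{sec2} fixes the model and its conserved quantities. Section \ref{sec3} specifies the collision and provides the tool used for late times. The results are stated and proved in Section \ref{sec4}, and Section \ref{sec5} summarizes them and lists what is left open.

\section{The $B\varphi^4$ model and the conserved quantities}\label{sec2}

The real field $\varphi(x,t)$ satisfies
\begin{equation}\label{eq}
\Box\varphi:=\varphi_{tt}-\varphi_{xx}=-V'(\varphi),\qquad
V(\varphi)=\begin{cases}\frac12(\varphi^2-1)^2,&|\varphi|\leq1,\\[1mm] \frac12B(\varphi^2-1)^2,&|\varphi|>1.\end{cases}
\end{equation}
We assume $B\geq1$, and write $V_1$ and $V_0$ for the potentials with $B=1$ and $B=0$. The kink $\tanh x$ has mass $M=4/3$. With $u=\varphi-1$, direct computation gives
\begin{equation}\label{euler}
\tfrac12uV'-V=\frac{uV}{2+u}\qquad(u\geq-1).
\end{equation}
In particular,
\begin{equation}\label{Vb}
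2Bu^2\leq V\leq\tfrac12uV'\quad(u\geq0),\qquad V\leq2u^2\quad(-1\leq u\leq0).
\end{equation}
Moreover, $(|\varphi|-1)^2\leq2V$ everywhere, and $|V'|\leq1$ on $[-1,1]$.

Since $V\geq0$ and $V'$ is locally Lipschitz, smooth data of finite energy give a unique global solution with locally Lipschitz first derivatives. This regularity suffices for all the identities below. We use the null coordinates $\xi=t+x$ and $\eta=t-x$, in which $\Box=4\partial_\xi\partial_\eta$. Square brackets, as in $\varphi[\xi,\eta]$, indicate null coordinates.

The energy density $\rho=\frac12\varphi_t^2+\frac12\varphi_x^2+V$ and the momentum density $j=-\varphi_t\varphi_x$ obey
\[
\rho_t+j_x=0,\qquad j_t+(\rho-2V)_x=0,\qquad \rho-j=2\varphi_\xi^2+V,\qquad\rho+j=2\varphi_\eta^2+V .
\]
As with the Airy function of plane elasticity, the two conservation laws yield a $C^2$ function $\Psi$ such that
\begin{equation}\label{Psi}
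\Psi_\xi=-\frac12\int_x^{\infty}(\rho-j)\,dx',\qquad \Psi_\eta=-\frac12\int_{-\infty}^x(\rho+j)\,dx',
\end{equation}
\begin{equation}\label{hess}
\Psi_{\xi\xi}=\varphi_\xi^2,\qquad\Psi_{\eta\eta}=\varphi_\eta^2,\qquad\Psi_{\xi\eta}=-\tfrac12V .
\end{equation}
Any function satisfying (\ref{hess}) will be called a stress function. This property is preserved by Lorentz boosts and by the addition of affine functions. A stress function is convex in $\xi$, in $\eta$, and in $x$, the last because $\Psi_{xx}=\rho$. For an even solution with total energy $E_0$, Eqs.~(\ref{Psi}) and (\ref{hess}) give
\begin{equation}\label{flux}
-\tfrac12E_0\leq\Psi_\xi,\Psi_\eta\leq0,\qquad\int\varphi_\xi^2\,d\xi\leq\tfrac12E_0,\qquad\int\varphi_\eta^2\,d\eta\leq\tfrac12E_0,
\end{equation}
where the integrals are taken along arbitrary null segments.

Let $E$ and $P$ be the energy and momentum in a spatial interval. As in \cite{MM}, we assign to this part of the field the rest mass $\sqrt{E^2-P^2}$ and the velocity $P/E$. For every $k>0$,
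\[
k(\rho+j)+k^{-1}(\rho-j)\geq2\sqrt{2V}\,(|\varphi_\xi|+|\varphi_\eta|)\geq2\sqrt{2V}\,|\varphi_x| .
\]
Integrating and minimizing over $k$, we obtain the Bogomolny bound \cite{Bog} in its invariant form,
\begin{equation}\label{bog}
\sqrt{E^2-P^2}\geq\int\sqrt{2V(\varphi)}\,|\varphi_x|\,dx .
\end{equation}
Each complete passage between the vacua contributes at least $M$ to the right-hand side.

\section{Analytical considerations}\label{sec3}

Let $v=\tanh Y$ be the incoming speed and $\gamma=\cosh Y$, so that $\gamma\leq e^Y\leq2\gamma$. Put
\begin{equation}\label{ab}
\alpha=\gamma(x-vt)=-\gamma\eta+e^{-Y}t,\qquad\beta=\gamma(x+vt)=\gamma\xi-e^{-Y}t,
\end{equation}
and $\Phi=\tanh\alpha-\tanh\beta-1$. The collision is the solution of (\ref{eq}) with
\begin{equation}\label{data}
\varphi=\Phi,\qquad\varphi_t=\Phi_t\qquad\text{at }t=t_0=-20/v .
\end{equation}
These are the initial data of \cite{MM}, with the time shifted so that the centers meet at $t=0$. Any other fixed initial distance would serve equally well. The solution is even in $x$. Its energy is independent of $B$ and satisfies $E_0/(Me^Y)\to1$ as $\gamma\to\infty$.

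Bounces are read off from the field at the center of mass. A \emph{bounce} is a maximal time interval on which $\varphi(0,t)<0$. A \emph{one-bounce collision} has exactly one such interval, and that interval is bounded. Following \cite{MM}, the critical velocity $v_{cr}(B)$ is the infimum of the speeds that give a one-bounce collision. We call their supremum the \emph{upper critical velocity} $v_{up}(B)$.

For finite times we use d'Alembert's formulas. Suppose that $\Box r=F$ above a spacelike curve. For a point $X$, let $\Delta(X)$ be its backward characteristic triangle, with left and right corners $X_-$ and $X_+$ on the curve. Then
\begin{equation}\label{dal}
\begin{gathered}
r(X)=r(X_-)+\int_{X_-}^{X_+}r_\xi\,d\xi+\frac14\iint_{\Delta(X)}F\,d\xi\,d\eta,\\
r_\xi(X)=r_\xi(X_+)+\frac14\int_{X_+}^XF\,d\eta,\qquad r_\eta(X)=r_\eta(X_-)+\frac14\int_{X_-}^XF\,d\xi .
\end{gathered}
\end{equation}
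Throughout, the constants $c,C>0$ and those implied by $O(\cdot)$ are independent of $B$ and $\gamma$.

For infinite times these formulas are of no use, and the equation cannot be linearized at a vacuum because $V''$ jumps there. We use the following lemma instead. It plays the part that almost monotone quantities play in the stability theory of multi-solitons \cite{MMT}. Its proof borrows the sup-convolution from the theory of viscosity solutions \cite{CIL}. It makes no assumption on the total energy.

\begin{lemma}\label{Lpers}
There are absolute constants $\epsilon_0,C_0>0$ and $T_0\geq8$ with the following property. Let $\varphi$ solve (\ref{eq}) in the cone $|x|\leq t$, and let $\Theta$ be a stress function for it. Let $0<\epsilon\leq\epsilon_0$, $0\leq\epsilon_1\leq\epsilon/3$ and $T\geq T_0$. Suppose that
\[
\Theta\leq\epsilon t\ \text{ in the cone},\qquad|\Theta(0,t)|\leq\epsilon_1t\ \text{ for }T/8\leq t\leq T,\qquad\varphi(0,T)>0 .
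\]
Then, for all $t\geq T$,
\[
|\varphi(0,t)-1|\leq C_0\sqrt\epsilon,\qquad\Theta(0,t)\geq-\nu t,\qquad\text{where }\nu=3\epsilon_1+C_0\epsilon T^{-1/6}.
\]
\end{lemma}

\begin{proof}
Let $t_*\in(T,\infty]$ be maximal such that $\Theta(0,t)\geq-2\epsilon t$ on $[T/8,t_*)$. Let $\mathcal D$ be the region $T/8\leq t<t_*$, $|x|\leq t/2$.

\emph{Step 1: the energy in $\mathcal D$ is small.} Convexity in $x$ gives $\Theta(x,t)\geq2\Theta(0,t)-\Theta(-x,t)\geq-5\epsilon t$ in $\mathcal D$. Convexity in $\xi$ and the bound $\Theta\leq\epsilon(\xi+\eta)/2$ for $\xi\to\infty$ give $\Theta_\xi\leq\epsilon/2$. In $\mathcal D$ we also have
\[
\Theta_\xi\geq\frac{\Theta[\xi,\eta]-\Theta[0,\eta]}{\xi}\geq-12\epsilon .
\]
The same bounds hold for $\Theta_\eta$. Since $\Theta_{xx}=\rho$, it follows that in $\mathcal D$
\begin{equation}\label{lip}
|\nabla\Theta|\leq C\epsilon,\qquad\int_{|x|\leq t/2}\rho\,dx\leq C\epsilon .
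\end{equation}
On an interval of length at least $1$, the Sobolev inequality gives $\sup(|\varphi|-1)^2\leq C\int\rho\,dx$. As $\mathcal D$ is connected and $\varphi(0,T)>0$, we conclude for small $\epsilon_0$ that $|u|\leq C\sqrt\epsilon\leq1/2$ in $\mathcal D$.

\emph{Step 2: $\Theta(0,t)$ is almost convex.} Fix $s\in[T,t_*)$, and put $\lambda=s^{1/6}$ and $\kappa=\epsilon s^{-5/6}$. Fix a smooth probability density $\chi$ supported in $|x|\leq1$, $0\leq t\leq1$. Let $\bar\Theta$ be the convolution of $\Theta$ with $\lambda^{-2}\chi(x/\lambda,t/\lambda)$, and define
\[
g(t)=\max_{|x|\leq s/32}\big(\bar\Theta(x,t)-\kappa x^2\big),\qquad s/4\leq t\leq s .
\]
For large $T_0$, only points of $\mathcal D$ enter this definition. By (\ref{lip}), any maximizer $x_*$ satisfies $|x_*|\leq C\epsilon/\kappa=Cs^{5/6}$, and
\begin{equation}\label{gclose}
|g(t)-\Theta(0,t)|\leq C\epsilon s^{5/6}.
\end{equation}
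The points $x_*\pm5\lambda$ are admissible in the maximum. Comparing with them gives
\[
\int\big(5\lambda-|x-x_*|\big)_+\,\bar\Theta_{xx}(x,t)\,dx\leq50\kappa\lambda^2 .
\]
Hence the energy in $|x-x_*|\leq3\lambda$ is at most $50\kappa\lambda$ at some time in $[t-\lambda,t]$. Since $|j|\leq\rho$, the energy in $|x-x_*|\leq2\lambda$ obeys the same bound at every time in $[t-\lambda,t]$. In particular, $u^2\leq C\kappa\lambda$ there.

The field equation and (\ref{euler}) give
\[
\Theta_{tt}=\rho-2V=\varphi_x^2+\tfrac14\Box(u^2)+\frac{uV}{2+u}.
\]
We take the convolution of this identity and move $\Box$ onto the kernel. Using $u^2\leq2V\leq2\rho$, we get
\[
\bar\Theta_{tt}(x_*,t)\geq-C\kappa\big(\lambda^{-2}+\sqrt{\kappa\lambda}\big)\geq-C_1\epsilon s^{-7/6}.
\]
The function $\bar\Theta(x_*,\cdot)-\kappa x_*^2$ touches $g$ from below at $t$. Thus, at each interior point, $g+C_1\epsilon s^{-7/6}t^2$ is touched from below by a function with positive second derivative at that point. Its difference with an affine function can have no interior maximum, so it is convex. By (\ref{gclose}), $\Theta(0,\cdot)$ is within $C\epsilon s^{5/6}$ of a convex function on $[s/4,s]$.

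\emph{Step 3: summation over scales.} Let $A(s)=\frac2s\big(\Theta(0,s)-\Theta(0,s/2)\big)$. Step 2 gives
\[
A(s)\geq A(s/2)-C\epsilon s^{-1/6}\qquad(T\leq s<t_*),
\]
and by hypothesis $|A|\leq3\epsilon_1$ on $[T/2,T]$. Summing the geometric series, we find $A\geq-\nu$ on $[T/2,t_*)$. Since $\Theta(0,s)=\Theta(0,s/2)+sA(s)/2$, induction gives $\Theta(0,s)\geq-\nu s$ there. For large $T_0$ we have $\nu\leq3\epsilon/2$. Hence $t_*=\infty$ by continuity.
\end{proof}

\section{Analytical Results}\label{sec4}

The first result describes the whole future of the collision for $1\ll\gamma\ll\sqrt B$.

\begin{theorem}\label{T1}
For every $\sigma\in(0,1/2)$ there is $c_\sigma\in(0,1)$ such that the following hold whenever
\begin{equation}\label{range}
c_\sigma^{-1}\leq\gamma\leq c_\sigma\sqrt B .
\end{equation}
\begin{enumerate}
\item[(i)] The function $\varphi(0,t)$ has exactly two zeros on $[t_0,\infty)$, and the collision is a one-bounce collision.
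\item[(ii)] There are a time $0<h\leq\gamma^{-1}\ln\gamma$ and a speed $w>0$ with $(1-w^2)^{-1/2}\geq c_\sigma\gamma$ such that
\[
|\varphi(x,t)-1|\leq\sigma\qquad\text{for all }t\geq h\text{ and }|x|\leq w(t-h).
\]
\item[(iii)] At any time $t\geq\gamma$, let $E$ and $P$ be the energy and momentum in $x>w(t-h)$. Put $m_{out}=\sqrt{E^2-P^2}$ and $\gamma_{out}=E/m_{out}$. Then $P>0$ and
\[
\Big|\frac{m_{out}}M-1\Big|\leq\sigma,\qquad\Big|\frac{\gamma_{out}}\gamma-1\Big|\leq\sigma .
\]
\end{enumerate}
\end{theorem}

Since $\varphi\to-1$ as $|x|\to\infty$, part (ii) says that the kink and the antikink never return. By (\ref{bog}), part (iii) leaves no room for an additional pair, and the rest energy of each outgoing object exceeds that of an unexcited kink by at most $\sigma M$.

The second result shows that the upper limit in (\ref{range}) has the correct order.

\begin{theorem}\label{T2}
There is an absolute constant $C_*$ such that every collision with $B\geq6$ and $\gamma\geq C_*\sqrt B$ has at least two bounces. More generally, for each $\mathcal N$ there is $C_{\mathcal N}$ such that every collision with $B\geq C_{\mathcal N}$ and $\gamma\geq C_{\mathcal N}\sqrt B$ has at least $\mathcal N$ bounces.
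\end{theorem}

Since $\frac12\gamma^{-2}\leq1-v\leq\gamma^{-2}$, the two theorems, with $\sigma=1/4$, give the following.

\begin{corollary}
There are constants $B_0$, $v_0<1$ and $c_1,c_2>0$ such that, for all $B\geq B_0$,
\[
v_{cr}(B)\leq v_0,\qquad\frac{c_1}B\leq1-v_{up}(B)\leq\frac{c_2}B .
\]
Every speed in $[v_0,\,1-c_2/B]$ leads to one bounce and permanent escape.
\end{corollary}

Theorem \ref{T1} is proved in Subsections \ref{s41}--\ref{s45} by following the collision in time. There we use
\begin{equation}\label{par}
\theta=\frac1\gamma+\frac\gamma{\sqrt B},\qquad\delta=\theta^{1/3},\qquad e^{-2\gamma h}=\delta,\qquad S(x)=\sech^2(\gamma x),\qquad\mu=\tfrac12Me^{-Y}.
\end{equation}
Under (\ref{range}) we have $\theta\leq2c_\sigma$, so $\theta$ may be assumed as small as needed. Then $1/\gamma\leq h\leq\gamma^{-1}\ln\gamma$ and $\gamma\delta\geq\gamma^{2/3}$. Theorem \ref{T2} is proved in Subsection \ref{s46}.

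\subsection{The approach of the kink and the antikink}\label{s41}

\begin{lemma}\label{Lapp}
For large $\gamma$ there is a $C^1$ curve $\Gamma$, given by $t=t_c(x)$ with $|t_c|\leq C\gamma^{-2}$ and $|t_c'|\leq C\gamma^{-1}$, such that $|\varphi|<1$ below $\Gamma$ and
\begin{equation}\label{onG}
\varphi=-1,\qquad\varphi_\xi,\varphi_\eta=-\gamma S\,\big(1+O(1/\gamma)\big)\qquad\text{on }\Gamma .
\end{equation}
The function $\varphi(0,t)$ is strictly decreasing up to $\Gamma$. At $t=-1/\gamma$, we have $\varphi-\Phi=O(S/\gamma)$ and $\nabla(\varphi-\Phi)=O(S)$.
\end{lemma}

\begin{proof}
Put $p=(1+e^{2\alpha})^{-1}$, $q=(1+e^{-2\beta})^{-1}$ and $G=pq$. Then
\begin{equation}\label{Phi}
\Phi=1-2p-2q,\qquad\Phi+1=2G\,(e^{-4\gamma vt}-1)=2(1-p)(1-q)(1-e^{4\gamma vt}).
\end{equation}
For $|t|\leq1/\gamma$, $G$ is comparable to $S$, with $G=\frac14S(1+O(\gamma|t|))$ and $\nabla G=O(\gamma S)$. Hence, in that strip,
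\begin{equation}\label{near0}
\Phi+1=O(\gamma|t|S),\qquad\Phi_\xi,\Phi_\eta=-\gamma S\,\big(1+O(\gamma|t|+\gamma^{-2})\big).
\end{equation}
The functions $1-2p$ and $1-2q$ are exact solutions, and $V_1'(1-2p)=-8p+24p^2-16p^3$. Thus $\Box\Phi+V_1'(\Phi)=48pq(1-p-q)$. By (\ref{Phi}), $V_0'(\Phi)-V_1'(\Phi)$ vanishes for $t\leq0$ and is $O(G)$ for $0\leq t\leq1/\gamma$. Therefore,
\begin{equation}\label{res}
|\Box\Phi+V_0'(\Phi)|\leq CG\qquad(t\leq1/\gamma).
\end{equation}

Let $\psi$ solve $\Box\psi=-V_0'(\psi)$ with the data (\ref{data}), and let $r=\psi-\Phi$. As $V_0'$ has Lipschitz constant $4$, we have $|\Box r|\leq4|r|+CG$. For $t_0\leq t\leq1/\gamma$, Eq.~(\ref{ab}) shows that $G$ is comparable to
\[
\min(1,e^{2\gamma\xi})\,\min(1,e^{2\gamma\eta}),
\]
which is nondecreasing in both variables. One of $\xi,\eta$ is at most $1/\gamma$. Integrating first in that variable, and then over the bounded range of the other, gives $\iint_{\Delta(X)}G\leq CG(X)/\gamma$. By (\ref{dal}), the maximum $n$ of $|r|/G$ on any triangle satisfies $n\leq C(n+1)/\gamma$. So, for large $\gamma$,
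\begin{equation}\label{rG}
|r|\leq CG/\gamma,\qquad|\nabla r|\leq CG .
\end{equation}

Since $1-\Phi\geq4G$, we have $\psi<1$. Also, $\psi+1=2G\big(e^{-4\gamma vt}-1+O(1/\gamma)\big)$. For each $x$ this changes sign, and it can vanish only where $|t|\leq C\gamma^{-2}$. There, (\ref{near0}) and (\ref{rG}) give $\psi_\xi,\psi_\eta=-\gamma S(1+O(1/\gamma))$. The zero set is therefore a spacelike curve $\Gamma$ with the stated properties. Below it $|\psi|<1$, so $\varphi=\psi$ by uniqueness. Finally, $\Phi_t(0,t)=-2\gamma v\sech^2(\gamma vt)$ and $G(0,t)\leq C\sech^2(\gamma vt)$, so $\psi_t(0,t)<0$.
\end{proof}

\subsection{The reflection at the lower wall}\label{s42}

Let $\omega=2\sqrt B$, and let $\Gamma'$ be the curve $t=t_c(x)+2\pi/\omega$. On $\Gamma'$ we have $|t|\leq C\theta/\gamma$.

\begin{lemma}\label{Lref}
For small $\theta$, we have $|\varphi+1|\leq C\theta$ between $\Gamma$ and $\Gamma'$, and
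\begin{equation}\label{onG2}
0<\varphi+1\leq C\theta S,\qquad\varphi_\xi,\varphi_\eta=\gamma S\,\big(1+O(\theta)\big)\qquad\text{on }\Gamma'.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$ and introduce
\[
\hat x=\omega(x-x_0),\qquad\hat t=\omega\big(t-t_c(x_0)\big),\qquad\varphi+1=-\frac{2\gamma S(x_0)}\omega\,Z .
\]
We work in the triangle above $\Gamma$ with vertex $(\hat x,\hat t)=(0,2\pi)$. Its base satisfies $\hat t=O(\theta)$, and $S(x)=S(x_0)(1+O(\theta))$ on it because $2\gamma/\omega\leq\theta$. By (\ref{onG}), the data on the base are
\[
Z=0,\qquad Z_{\hat t}=1+O(\theta),\qquad Z_{\hat x}=O(\theta).
\]
As long as $|Z|\leq10$, Eq.~(\ref{eq}) reads
\[
Z_{\hat t\hat t}-Z_{\hat x\hat x}+\max(Z,0)=O(\theta).
\]
Here the error comes from the nonlinear terms when $Z>0$, and it is $O(1/B)$ when $Z<0$.

Without the error, the equation has the $C^2$ solution $Z_0(\hat t)$ equal to $\hat t$ for $\hat t\leq0$, to $\sin\hat t$ on $[0,\pi]$, and to $\pi-\hat t$ afterwards. Its data differ from those of $Z$ by $O(\theta)$. Since $\max(Z,0)$ is Lipschitz, (\ref{dal}) and Gronwall's inequality give $Z-Z_0=O(\theta)$ in $C^1$. By continuity, this also justifies the bound $|Z|\leq10$. At the vertex,
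\[
Z=-\pi+O(\theta),\qquad Z_{\hat t}=-1+O(\theta),\qquad Z_{\hat x}=O(\theta).
\]
This is (\ref{onG2}) at $x_0$, with constants independent of $x_0$.
\end{proof}

\subsection{The outgoing fronts}\label{s43}

By Lemma \ref{Lref}, the field leaves the wall close to the time-reversed pair $\tilde\Phi(x,t)=\Phi(x,-t)$. We follow it in a thin layer around the light cone. Fix $T\geq T_0$. In this subsection and the next, the constants and the required smallness of $\theta$ may depend on $T$.

\begin{lemma}\label{Lfront}
For small $\theta$, the function $\varphi(0,t)$ is strictly increasing from $\Gamma'$ to $t=h$. On the null segment $\eta=h$, $\xi\geq h$, $t\leq T\gamma$,
\begin{equation}\label{edge}
-C\delta\leq u<0,\qquad|\Psi_\xi+\mu|\leq C\delta^2\big(\gamma e^{-\gamma(\xi-h)}+\gamma^{-1}\big).
\end{equation}
The same holds with $\xi$ and $\eta$ interchanged.
\end{lemma}

\begin{proof}
Write $\tilde\Phi=1-2\tilde p-2\tilde q$, where $\tilde p=(1+e^{2\beta})^{-1}$ and $\tilde q=(1+e^{-2\alpha})^{-1}$. All points considered lie above $\Gamma'$ and have $t\leq T\gamma$. Thus $\alpha=-\gamma\eta+O(1)$ and $\beta=\gamma\xi+O(1)$.

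\emph{Step 1: comparison with $\tilde\Phi$.} Let $\psi$ now solve $\Box\psi=-V_0'(\psi)$ with the data of $\varphi$ on $\Gamma'$, and let $r=\psi-\tilde\Phi$. By (\ref{near0}) and (\ref{onG2}), $r=O(\theta S)$ and $\nabla r=O(\gamma\theta S)$ on $\Gamma'$. By (\ref{res}), $|\Box r|\leq4|r|+Ce^{-2\gamma\xi}$.

Since $S\leq4e^{-2\gamma x}$, the data contribute $O(\theta e^{2\gamma\eta})$ to (\ref{dal}). Since $\xi\geq-\eta-2/\gamma$ above $\Gamma'$, the term $e^{-2\gamma\xi}$ contributes $O(\gamma^{-2}e^{2\gamma\eta})$. In a fixed triangle, let $n(t)$ be the maximum of $e^{-2\gamma\eta}|r|$ up to time $t$. Using $d\xi\,d\eta=2\,dt\,d\eta$ and integrating in $\eta$, we obtain
\[
n(t)\leq C\theta+\frac C\gamma\int^tn(t')\,dt'.
\]
Gronwall's inequality on $t\leq T\gamma$ gives
\begin{equation}\label{rout}
|r|\leq C\theta e^{2\gamma\eta}.
\end{equation}

\emph{Step 2: neither wall is touched in the layer $\Lambda=\{t-|x|\leq h,\ t\leq T\gamma\}$.} By symmetry take $x\geq0$, so that $\eta\leq h$. Then (\ref{rout}) gives $|r|\leq C\delta^2\min(1,e^{2\gamma\eta})$. Since $1-\tilde\Phi\geq2\tilde q\geq c\delta$, we have $\psi<1$.

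For $t\geq1/\gamma$, the last formula in (\ref{Phi}) gives $\tilde\Phi+1\geq c\min(1,e^{2\gamma\eta})$, so $\psi>-1$. For $t\leq1/\gamma$, we have $|V_0'(\psi)|\leq4|\psi+1|\leq CS$. Then (\ref{dal}) and (\ref{onG2}) give $\psi_\xi,\psi_\eta\geq c\gamma S-CS/\gamma>0$, and again $\psi>-1$. As $\Lambda$ contains the backward triangle of each of its points, $\varphi=\psi$ in $\Lambda$.

On the axis $x=0$ with $t\leq h$, Eqs.~(\ref{dal}) and (\ref{onG2}) and the bound $|V'|\leq1$ give $\varphi_\xi,\varphi_\eta\geq c\gamma\delta-Ch>0$. This proves the monotonicity. On the null segment, $\tilde p,\tilde q\leq C\delta$, which proves the first part of (\ref{edge}).

\emph{Step 3: the flux.} For $X=[\xi,h]$, Eq.~(\ref{hess}) gives
\[
-\Psi_\xi(X)=-\Psi_\xi(X_+)+\frac12\int_{X_+}^XV(\varphi)\,d\eta .
\]
Integrating (\ref{hess}) along $\Gamma'$ from $x=+\infty$, where $\Psi_\xi$ vanishes, and using (\ref{onG2}), we find $\Psi_\xi(X_+)=O(\gamma e^{-4\gamma\xi})$.

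In the integral, $V(\varphi)=\frac12\sech^4\alpha+O(\tilde p+|r|)$. The error contributes $O(\xi e^{-2\gamma\xi}+\delta^2/\gamma)$. At fixed $\xi$ we have $d\eta=-2e^{-Y}d\alpha$, and the range of $\alpha$ contains $|\alpha|\leq\gamma h-C$. As $\int_{\mathbb R}\sech^4\alpha\,d\alpha=M$, the main term contributes $\mu+O(\delta^2/\gamma)$. Finally, $\gamma\delta\geq1$ implies
\[
\gamma e^{-4\gamma\xi}+\xi e^{-2\gamma\xi}\leq C\delta^2\gamma e^{-\gamma(\xi-h)}\qquad(\xi\geq h),
\]
which completes the proof.
\end{proof}

\subsection{The field between the fronts}\label{s44}

Behind the fronts, the field may overshoot $\varphi=1$ and strike the upper wall. The Lipschitz constant of $V'$ is of order $B$ there, so Gronwall's inequality no longer helps. We use instead the stress function and the fact that the wall pushes in one direction only.

In this subsection and the next, the origin is moved to the point $x=0$, $t=h$. Define the stress function
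\begin{equation}\label{Theta}
\Theta=\Psi-\Psi[0,0]+\mu(\xi+\eta).
\end{equation}
By Lemma \ref{Lfront}, $-C\delta\leq u<0$ and $|\Theta|\leq C\delta^2$ on the two sides $\xi=0$ and $\eta=0$ of the square $0\leq\xi,\eta\leq T\gamma$. For a point $X=[\xi,\eta]$ of this square, let $R(X)$ be the rectangle $0\leq\xi'\leq\xi$, $0\leq\eta'\leq\eta$. Then (\ref{hess}) gives
\begin{equation}\label{rect}
\Theta(X)=-\frac12\iint_{R(X)}V\,d\xi'd\eta'+O(\delta^2).
\end{equation}

\begin{lemma}\label{Lmid}
For small $\theta$, the bounds $|u|\leq C\delta^{1/4}$ and $|\Theta|\leq C\delta^{1/2}$ hold at all points of the square with $\xi\eta\leq T^2$.
\end{lemma}

\begin{proof}
By symmetry we may take $\eta\leq\xi$. In Steps 1--3 we suppose that $\xi\eta\leq\delta$ and that $|u|\leq1/2$ on $R(X)$, and we deduce that $|u(X)|\leq C\delta^{1/2}$.

\emph{Step 1: the impulse of the wall.} Let $I(X)=\frac14\iint_{R(X)\cap\{u>0\}}V'\,d\xi'd\eta'\geq0$. Integration of $4u_{\xi\eta}=-V'$ gives
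\begin{equation}\label{uI}
u=-I+O(\delta)\qquad\text{on }R(X).
\end{equation}
Thus $u\leq C\delta$ and $I\leq1$. By (\ref{Vb}),
\begin{equation}\label{VI}
\iint_{R(X)}V\leq C\delta\Big(I(X)+\max_{R(X)}u^2\Big)\leq C\delta .
\end{equation}

\emph{Step 2: the penetration into the wall.} Let $[\xi',\eta']\in R(X)$ with $\eta'>0$. By (\ref{Theta}), (\ref{rect}) and (\ref{VI}), we have $\Psi[\xi',0]-\Psi[\xi',\eta']\leq C$. Convexity in $\eta$ gives $-\Psi_\eta[\xi',\eta']\leq C/\eta'$. Along the null segment from $[0,\eta']$ to $[\xi',\eta']$, Eqs.~(\ref{hess}) and (\ref{flux}) then give
\[
\int V\,d\xi\leq\frac C{\eta'},\qquad\int u_\xi^2\,d\xi\leq C\gamma .
\]
The function $u_+=\max(u,0)$ vanishes at $[0,\eta']$, and $V\geq2Bu_+^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pen}
u_+^2[\xi',\eta']\leq2\int u_+|u_\xi|\,d\xi\leq C\Big(\frac\gamma{B\eta'}\Big)^{1/2}\leq C\delta^3(\gamma\eta')^{-1/2}.
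\end{equation}

\emph{Step 3: the variation of the field.} Let $0<\eta'\leq\eta$. By convexity and (\ref{hess}),
\[
\frac{\eta'}2\,|\Psi_\eta[\xi,\eta']|\leq\Psi[\xi,\eta'/2]-\Psi[\xi,\eta']
=\Psi[0,\eta'/2]-\Psi[0,\eta']+\frac12\int_0^\xi\!\!\int_{\eta'/2}^{\eta'}V .
\]
By (\ref{edge}), the boundary difference is at most $C(\eta'/\gamma+\delta^2e^{-\gamma\eta'/2})$. The part of the double integral where $u\leq0$ is at most $\xi\eta'$. By (\ref{Vb}), the part where $u>0$ is at most $2I(X)$ times the maximum of $u_+$ on the strip, which is bounded by (\ref{pen}). Therefore,
\begin{equation}\label{dy}
\eta'\,|\Psi_\eta[\xi,\eta']|\leq C\Big(\frac{\eta'}\gamma+\xi\eta'+\delta^{3/2}(\gamma\eta')^{-1/4}\Big).
\end{equation}
Since $\Psi_{\eta\eta}=u_\eta^2$ and $\Psi_\eta\leq0$, the squared variation of $u[\xi,\cdot]$ between $\eta'$ and $\min(2\eta',\eta)$ is at most the left-hand side of (\ref{dy}). We apply this to all $\eta'=2^k\delta/\gamma\leq\eta$ with $k\geq0$. Between $0$ and $\delta/\gamma$, the variation is at most $C\delta^{1/2}$ by (\ref{flux}). Summing the three geometric series, and using $\eta\leq1$, we get
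\[
|u(X)|\leq C\Big(\delta^{1/2}+(\eta/\gamma)^{1/2}+(\xi\eta)^{1/2}+\delta^{5/8}\Big)\leq C\delta^{1/2}.
\]

For small $\theta$ this improves the assumed bound $1/2$ at every point of $R(X)$. Letting the rectangle grow continuously from the origin, we conclude that $|u|\leq C\delta^{1/2}$ wherever $\xi\eta\leq\delta$. Then (\ref{rect}), (\ref{uI}) and (\ref{VI}) give $|\Theta|\leq C\delta^{3/2}$ in that region.

\emph{Step 4: the region $\delta<\xi\eta\leq T^2$.} Let $\eta_0=\delta/\xi$. We know that $\Theta[\xi,0]$ and $\Theta[\xi,\eta_0]$ are $O(\delta^{3/2})$. Convexity and (\ref{flux}) give
\[
-C\delta^{1/2}\xi\leq\Theta_\eta[\xi,\eta']\leq\mu\qquad(\eta'\geq\eta_0).
\]
Integration yields $\Theta(X)\geq-C\delta^{1/2}$, while (\ref{rect}) yields $\Theta(X)\leq C\delta^2$. Moreover, since $\eta\leq T$,
\[
|u(X)-u[\xi,\eta_0]|^2\leq\eta\int_{\eta_0}^\eta u_\eta^2\,d\eta'\leq\eta\,(\mu+C\delta^{1/2}\xi)\leq C\delta^{1/2}.\qedhere
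\]
\end{proof}

\subsection{The escape and the output velocity}\label{s45}

\begin{proof}[Proof of Theorem \ref{T1}]
We choose the parameters in the following order: a large $L\geq2$ with $\epsilon:=Me^{-L}\leq\epsilon_0$, then a large $T\geq T_0$, and finally a small $c_\sigma\leq e^{-L}$. In particular, $Y>L$.

For $|y|\leq Y-L$, consider the ray $[\xi,\eta]=[e^y\tau,e^{-y}\tau]$, $\tau\geq0$. It is the time axis of the Lorentz frame with coordinates $\xi'=e^{-y}\xi$ and $\eta'=e^y\eta$. By (\ref{flux}), in the entire forward cone,
\begin{equation}\label{up}
\Theta\leq\mu(\xi+\eta)\leq Me^{|y|-Y}t'\leq\epsilon t',\qquad t'=\tfrac12(\xi'+\eta').
\end{equation}
Since $e^{|y|}\leq\gamma$, Lemma \ref{Lmid} applies on the ray for $\tau\leq T$. Thus the hypotheses of Lemma \ref{Lpers} hold in this frame with $\epsilon_1=C_T\delta^{1/2}$, where $C_T$ depends only on $T$. The two lemmas give, on the ray,
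\begin{equation}\label{ray}
|u|\leq C_0\sqrt\epsilon\quad(\tau\geq0),\qquad\Theta\geq-\nu\tau\quad(\tau\geq1),\qquad\nu=3C_T\delta^{1/2}+C_0\epsilon T^{-1/6}.
\end{equation}
This proves (ii) with $w=\tanh(Y-L)$, because $\cosh(Y-L)\geq e^{-L}\gamma$.

By Lemmas \ref{Lapp}--\ref{Lfront}, the field at $x=0$ decreases to $-1$, stays near $-1$ until $\Gamma'$, and then increases to a value near $1$. By (ii), it remains positive afterwards. This proves (i).

For (iii), let $X$ lie on the ray $y=Y-L$. If its original time is at least $\gamma$, then $\tau\geq1$. By convexity in $\xi$, together with (\ref{up}) and (\ref{ray}),
\[
\Theta_\xi(X)\geq\frac{\Theta(X)-\Theta[0,\eta]}\xi\geq-\nu e^{-y}-\mu e^{-2y}.
\]
By (\ref{Psi}), the energy and momentum to the right of $X$ satisfy $E-P=2\mu-2\Theta_\xi(X)$. Hence
\[
E-P\leq Me^{-Y}\Big(1+\frac{2\nu}\epsilon+e^{-2y}\Big),\qquad E+P\leq E_0=Me^Y\big(1+o(1)\big).
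\]
On the other hand, the field runs from $1+u(X)$ to $-1$ on this half-line, so (\ref{bog}) gives
\[
\sqrt{(E+P)(E-P)}\geq M-u(X)^2\geq M-C_0^2\epsilon .
\]
With our order of choices, each of $\epsilon$, $\nu/\epsilon$, $e^{-2y}$ and the term $o(1)$ can be made arbitrarily small. The three inequalities then force both ratios $(E\pm P)/(Me^{\pm Y})$ to be arbitrarily close to $1$, uniformly in time. This proves (iii).
\end{proof}

\subsection{The upper critical velocity}\label{s46}

We return to the original coordinates. For $\gamma\gg\sqrt B$, the fronts cross before the wall can respond, and they leave behind the free-passage value $\varphi=-3$ \cite{GHLY}. The trapping equation of \cite{JKT} is
\begin{equation}\label{ode}
f''+\frac{f'}\tau+V'(f)=0,\qquad f(0)=-3,\qquad f'(0)=0 .
\end{equation}
The quantity $W=\sqrt{f'^2+2V(f)}$ is nonincreasing, so $|f|\leq3$. We first justify this equation uniformly in $B$.

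\begin{lemma}\label{Llim}
For each $T>0$ there is $C$ such that, for $B\geq1$ and $\gamma\geq C\sqrt B$,
\[
|\varphi(0,t)-f(t)|\leq C\Big(\frac{\sqrt B}\gamma+e^{-2\gamma t}\Big)\qquad(0<t\leq T/\sqrt B).
\]
\end{lemma}

\begin{proof}
Let $F_\gamma=-1-\tanh\gamma\xi-\tanh\gamma\eta$, which is a free wave. By Lemma \ref{Lapp} and (\ref{ab}), we have $\varphi-F_\gamma=O(1/\gamma)$ and $\nabla(\varphi-F_\gamma)=O(S)$ at $t=-1/\gamma$. Taking this line as the base in (\ref{dal}), we get
\[
\varphi=F_\gamma-\frac14\iint_\Delta V'(\varphi)+O(1/\gamma).
\]
Let $F_\infty=-1-\sgn\xi-\sgn\eta$. Let $\varphi_\infty$ equal $f(\sqrt{\xi\eta})$ for $\xi,\eta>0$ and $F_\infty$ elsewhere. Then $\varphi_\infty=F_\infty-\frac14\iint_\Delta V'(\varphi_\infty)$.

The function $d=(\varphi-F_\gamma)-(\varphi_\infty-F_\infty)$ is continuous. As long as $|d|\leq1$, we have $|\varphi|\leq6$, and on this range $V'$ has Lipschitz constant $CB$. Hence
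\[
|d|\leq\frac C\gamma+CB\iint_\Delta\big(|d|+e^{-2\gamma|\xi|}+e^{-2\gamma|\eta|}\big)\leq\frac{C\sqrt B}\gamma+CB\iint_\Delta|d|,
\]
because the triangles have size $O(B^{-1/2})$. Gronwall's inequality gives $|d|\leq C\sqrt B/\gamma$, which also justifies $|d|\leq1$. Setting $x=0$ proves the lemma.
\end{proof}

\begin{lemma}\label{Lode}
The solution of (\ref{ode}) increases to $-1$ at a time $\tau_1$ such that $\sqrt B\,\tau_1$ is independent of $B$. At that time,
\[
\tau_1f'(\tau_1)\geq\sqrt{32/9}>1.88,\qquad f'(\tau_1)\geq\sqrt{256B/27}>3.07\sqrt B .
\]
\end{lemma}

\begin{proof}
While $f<-1$, the function $K=\tau f'$ is positive and increasing, so $f$ reaches $-1$. We use $z=f+3\in(0,2]$ as the independent variable and put $Q=B\tau^2$, $k=K/(2z)$ and $J=z/(12Q)$. Then (\ref{ode}) becomes
\begin{equation}\label{sys}
\frac{d\ln J}{dz}=\frac1z\Big(1-\frac1k\Big),\qquad\frac{dK^2}{dz}=\frac{8z}J\Big(1-\frac z2\Big)\Big(1-\frac z3\Big)\Big(1-\frac z4\Big),
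\end{equation}
which does not contain $B$. Near $\tau=0$ we have $z=12Q-39Q^2+O(Q^3)$. Thus $J\to1$ and $k=1-\frac{13}{48}z+O(z^2)$, so for small $z>0$,
\begin{equation}\label{enc}
1-\tfrac5{18}z<k<1-\tfrac14z .
\end{equation}
As long as (\ref{enc}) holds, the first equation in (\ref{sys}) gives $1-\frac5{18}z<J<1-\frac14z$. In particular, $J>1-z/3$. Inserting these bounds in the second equation and integrating, we obtain
\[
4z^2\Big(1-\frac{5z}9+\frac{z^2}{12}\Big)<K^2<4z^2\Big(1-\frac z4\Big)^2 .
\]
These inequalities would still be strict at a first point where (\ref{enc}) failed. Since $\frac1{12}>(\frac5{18})^2$, they imply (\ref{enc}), so there is no such point. At $z=2$ we get $K^2\geq32/9$ and $Q=1/(6J)\leq3/8$. Finally, $f'^2=BK^2/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Eq.~(\ref{ode}) gives $(\tau^2W^2)'=4\tau V\geq0$. Hence $\tau W\geq1.88$ for $\tau\geq\tau_1$, and
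\begin{equation}\label{loss}
(\ln W)'=-\frac{f'^2}{\tau W^2}\geq-\frac{|f'|}{1.88}.
\end{equation}
So $W\geq3.07\sqrt B\,e^{-\ell/1.88}$, where $\ell$ is the distance traveled by $f$ since $\tau_1$.

Two facts control the elapsed time. First, $f'^2\geq W^2-1$ whenever $|f|\leq1$. Second, during an excursion into $|f|>1$, the function $Z=\sqrt\tau\,(|f|-1)$ satisfies
\[
Z''+\Big(2B|f|(|f|+1)+\frac1{4\tau^2}\Big)Z=0 .
\]
By Sturm comparison, the excursion lasts at most $\pi/(2\sqrt B)$. It has a single turning point, because $\tau f'$ is monotone during it.

Let $B\geq6$. For $\ell\leq2$ we have $W>\sqrt B$. Thus $f$ crosses to $+1$ and turns at some value $1+a$ with $0<a\leq2$. At the turning point $W=\sqrt B\,a(2+a)$, so
\[
a(2+a)\geq3.07\,e^{-(2+a)/1.88}.
\]
For $a\leq0.36$, the left-hand side is below $0.85$ and the right-hand side is above $0.87$. Hence $a>0.36$. We now apply (\ref{loss}) from the turning point. The function $a(2+a)e^{-a/1.88}$ is increasing on $(0,2]$. Therefore, on the way down to $f=-0.01$,
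\[
W\geq\sqrt B\,a(2+a)\,e^{-(1.01+a)/1.88}\geq0.8496\,e^{-1.37/1.88}\sqrt B>0.409\sqrt B .
\]
Since $0.409^2>1/6$, we have $f'^2\geq(0.409^2-\frac16)B>0$ on the part of this descent with $f\leq1$.

Consequently, $f$ takes the values $-1$, $+1$ and $-0.01$, in this order, at times between $c/\sqrt B$ and $T/\sqrt B$, where $c$ and $T$ are absolute constants. By Lemma \ref{Llim}, if $\gamma/\sqrt B$ exceeds a suitable $C_*$, then $\varphi(0,t)$ is negative, positive and negative at these three times. So there are at least two bounces.

For general $\mathcal N$, each full oscillation of $f$ adds at most $12$ to $\ell$. Take $B$ so large that $3.07\sqrt B\,e^{-12\mathcal N/1.88}\geq2$. Then $f$ completes $\mathcal N$ oscillations, crossing $[-1,1]$ each time with speed at least $c_{\mathcal N}\sqrt B$. This takes a time at most $T_{\mathcal N}/\sqrt B$, and Lemma \ref{Llim} gives at least $\mathcal N$ bounces.
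\end{proof}

\section{Summary and conclusion}\label{sec5}

For large $B$, fast kink-antikink collisions in the $B\varphi^4$ model are governed by the ratio $\gamma/\sqrt B$. When this ratio is small, the pair is reflected once and escapes forever. Its rest mass and Lorentz factor are restored up to a relative error that tends to zero with $1/\gamma+\gamma/\sqrt B$. This is a rigorous large-$B$ counterpart of the nearly soliton behavior observed in \cite{MM}. It also partly answers the question raised there about the curve $v_{cr}(B)$: the growth seen beyond $B=3.3$ does not carry the curve to the speed of light.

When the ratio is large, the field at the center of mass crosses the barrier repeatedly. The one-bounce regime therefore ends at an upper critical velocity, with $1-v_{up}$ of order $1/B$. Sufficiently fast collisions fail to be one-bounce collisions already for $B\geq6$, which includes some of the systems simulated in \cite{MM}.

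These results have limits. The constants in Theorem \ref{T1} have not been evaluated, and we do not claim that it applies for $B\leq10$, nor to the ordinary $\varphi^4$ model. The additional bounces in Theorem \ref{T2} are oscillations of the field left behind the two fronts, and the theorem does not determine the final state after them. It also remains open whether $v_{cr}(B)$ and $B(1-v_{up}(B))$ converge as $B\to\infty$, and why $v_{cr}$ has a minimum near $B=3.3$.

\end{document}
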